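\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\Prob}{{\mathbf P}}
\newcommand{\wt}{\widetilde}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ncal}{\mathcal{N}}
\newcommand{\pcal}{\mathcal{P}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\phi}{\varphi}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\title{Correlations between zeros and resultants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bleher, Shiffman and Zelditch computed the universal pair correlation
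of the simultaneous zeros of $m$ random holomorphic sections in
dimension $m$, and found its short distance behavior. We give a closed
formula in every codimension, and we extend the short distance law to
any number of points. In the point case, the probability of finding
$n$ zeros in a ball of small scaled radius $r$ is shown to be
$r^{2c_{nm}}$ up to a logarithmic factor, where
$c_{nm}=\frac{m}{(m+1)!}\,n^{1+1/m}+O_m(n)$. In dimension two we find
$c_{nm}$ exactly when $n$ is a square. The proof rests on negative
moments of resultants.
\end{abstract}

\maketitle

\section{Introduction}

This paper takes up the study, begun by Bleher, Shiffman and Zelditch
\cite{BSZ1,BSZ2,BSZ3}, of the simultaneous zeros of $k$ independent
Gaussian sections of a high power of a positive line bundle over an
$m$-dimensional K\"ahler manifold. They proved that the normalized
$n$-point correlations have a universal scaling limit
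$\wt K^\infty_{nkm}(z^1,\dots,z^n)$, and in \cite{BSZ3} they wrote it
as a Berezin integral. For the pair correlation
$\kappa_{km}(|z^1-z^2|)=\wt K^\infty_{2km}(z^1,z^2)$ they obtained
closed formulas when $k\le3$ or $k=m$, together with the law
\begin{equation}\label{old}
\kappa_{mm}(r)=\tfrac{m+1}{4}\,r^{4-2m}+O(r^{8-2m}).
\end{equation}

In dimension one, much more is now known. Besides Hannay's formula
\cite{Ha}, there is the estimate
$\wt K^\infty_{n11}\asymp\prod_{p<p'}\min(|z^p-z^{p'}|,1)^2$ of Nazarov
and Sodin \cite{NS}; see \cite{FY} for a recent application. In higher
dimensions, Gass and Stecconi \cite{GS} and Ancona and Letendre
\cite{AL} proved that the $n$-point correlations are locally
integrable, and \cite{GS} shows that their singularities are, up to
bounded factors, the same for all nondegenerate ensembles. These works
do not give the orders of the singularities, and we know of no
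analogue of (\ref{old}) for general $n$ when $m\ge2$. Our aim is to
supply one.

We begin by completing the list of pair correlations.

\begin{theo}\label{pairthm}
Let $v=e^{-r^2}$, $P=1-\frac{r^2v}{1-v}$ and
$Q=\sqrt v\,\big(1-\frac{r^2}{1-v}\big)$. For $1\le k\le m$,
$$
\kappa_{km}(r)=\frac1{m(1-v)^k}\sum_{t=0}^k
\frac{\binom kt}{\binom mt}
\left[\frac{\big(m-k+(k-t)P\big)^2}{m-t}\,v^t+t\,Q^2v^{t-1}\right],
$$
where the first term in the bracket is omitted when $t=m$.
\end{theo}

The next result determines all the correlations, at all configurations,
up to a factor depending only on $n$ and $k$. The covariance matrices
$A$ and $\La_p$ are defined in \S\ref{background}, and $e_k(\La_p)$ is
the sum of the principal $k\times k$ minors of $\La_p$. We write
$x_+=\max(x,0)$, and $N_d=\binom{m+d}m$ for the number of monomials of
degree at most $d$.

\begin{theo}\label{npoint}
For all distinct points $z^1,\dots,z^n\in\C^m$,
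\begin{equation}\label{twosided}
K^0\le\wt K^\infty_{nkm}(z^1,\dots,z^n)\le(n!)^kK^0,\qquad
K^0:=\frac{\prod_{p=1}^ne_k(\La_p)}{\binom mk^n(\det A)^k}\,.
\end{equation}
If $z=(z^1,\dots,z^n)$ lies outside a proper algebraic subset of
$\C^{mn}$, then as $\ep\to0$,
$$
\wt K^\infty_{nkm}(\ep z)=C(z)\,\ep^{2\ga_{nkm}}\big(1+O(\ep^2)\big),
\qquad C(z)>0.
$$
With $d$ defined by $N_{d-1}\le n<N_d$, the exponent is
\begin{equation}\label{gamma}
\ga_{nkm}=k\binom{m+d}{m+1}-kn+n\,(n+k-N_d)_+\,.
\end{equation}
\end{theo}

For $n=2$ and $k=m$, this is the exponent in (\ref{old}). The
attraction that (\ref{old}) exhibits for $m\ge3$ does not persist for
generic configurations of many points. Indeed, if $n\ge\binom{2m}m$,
then $d\ge m+1$, so $\binom{m+d}{m+1}\ge N_d>n$ and $\ga_{nkm}>0$.

Our main result concerns the point case $k=m$, and takes all
configurations into account. Let $B_r\subset\C^m$ be the ball of radius
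$r$ about $0$, and let $\ncal(r)$ be the number of points of the limit
zero process in $B_r$.

\begin{theo}\label{main}
For all $n,m\ge1$ there are a rational number $c_{nm}$ and an integer
$\nu_{nm}\ge0$ such that, as $r\to0$,
\begin{equation}\label{law}
\Prob\big(\ncal(r)\ge n\big)\ \asymp\
\int_{B_r^n}\wt K^\infty_{nmm}\,dz\ \asymp\
r^{2c_{nm}}\,|\log r|^{\nu_{nm}}.
\end{equation}
The exponent satisfies
\begin{equation}\label{bounds}
\frac1{m!}\sum_{i\ge0}(n-i^m)_+\ \le\ c_{nm}\ \le\
m\binom{m+\lceil n^{1/m}\rceil}{m+1},
\end{equation}
and consequently
\begin{equation}\label{asymp}
c_{nm}=\frac m{(m+1)!}\,n^{1+1/m}+O_m(n).
\end{equation}
If $m=2$ and $n=d^2$, then the upper bound is attained:
$c_{nm}=d(d+1)(d+2)/3$.
\end{theo}

The cases known before are $c_{1m}=m$, $c_{2m}=m+2$, which follows from
(\ref{old}), and $c_{n1}=n(n+1)/2$, which follows from \cite{NS}. Other
kinds of overcrowding have been studied by Krishnapur \cite{Kr} ($m=1$,
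$r$ fixed, $n\to\infty$) and by Shiffman, Zelditch and Zrebiec
\cite{SZZ} (macroscopic domains).

Theorem \ref{main} cannot be read off from Theorem \ref{npoint}.
Configurations whose shape stays in a compact set of generic shapes
contribute $r^{2(mn+\ga_{nmm})}$ to the integral, and
$mn+\ga_{nmm}\sim(m!)^{1+1/m}c_{nm}$ as $n\to\infty$. So for $m\ge2$,
large clusters of zeros are overwhelmingly close to special position.
The upper bound in (\ref{bounds}) comes from clusters that are nearly
complete intersections of hypersurfaces of equal degree. The main work
is to show that, to leading order, nothing is more likely. We do this
by adjoining one more random polynomial, so that a cluster makes a
resultant small, and then estimating negative moments of the resultant.

\begin{rem}
It is natural to ask whether the upper bound in (\ref{bounds}) is
attained whenever $n=d^m$. For $m\ge3$ we prove this only up to the
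error term in (\ref{asymp}). We also do not determine $\nu_{nm}$.
\end{rem}

\section{Background}\label{background}

The scaling limit of \cite{BSZ2} is described by the zeros of the
independent Gaussian entire functions
\begin{equation}\label{fock}
f_j(z)=\sum_{\al}a_{j\al}\frac{z^\al}{\sqrt{\al!}},\qquad
z\in\C^m,\quad 1\le j\le k,
\end{equation}
where the $a_{j\al}$ are independent standard complex Gaussians. We
write $\fcal$ for the Fock space, which has orthonormal basis
$z^\al/\sqrt{\al!}$.

Fix distinct points $z^1,\dots,z^n$. Let $A$ be the covariance matrix
of the values $f_1(z^p)$. Let $\La$ be the $mn\times mn$ covariance
matrix of the derivatives $\partial_qf_1(z^p)$, conditioned on the
vanishing of all these values, and let $\La_p$ be its $p$-th diagonal
$m\times m$ block. The formula of \cite{BSZ2} reads
\begin{equation}\label{KR}
\wt K^\infty_{nkm}=\left[\frac{(m-k)!}{m!}\right]^n\frac{G}{(\det A)^k},
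\qquad G=\E\prod_{p=1}^n\det(\xi^p\xi^{p*}).
\end{equation}
Here $\xi^p=(\xi^p_{jq})$ is a $k\times m$ matrix, and the $k$ vectors
$(\xi^p_{jq})_{p,q}$ are independent complex Gaussians with covariance
$\La$. For $k=m$, the Kac--Rice formula \cite[Theorem 6.3]{AW} gives
the factorial moments
\begin{equation}\label{factorial}
\E\big[\ncal(r)(\ncal(r)-1)\cdots(\ncal(r)-n+1)\big]
=\pi^{-mn}\int_{B_r^n}\frac G{(\det A)^m}\,dz .
\end{equation}

For $I\subset\{1,\dots,m\}$, let $\Gamma_{p,I}$ be the Gram determinant
of the following functionals on $\fcal$: the evaluations at
$z^1,\dots,z^n$, and the derivatives $\partial_q$ at $z^p$ for
$q\in I$. Since $\La_p$ is a Schur complement,
\begin{equation}\label{gram}
e_k(\La_p)=\frac1{\det A}\sum_{|I|=k}\Gamma_{p,I}\,.
\end{equation}

Neither (\ref{KR}) nor $K^0$ changes if the value and the derivatives
at $z^p$ are multiplied by $e^{-|z^p|^2/2}$. With this normalization,
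and with $n=2$, $z^1=(r,0,\dots,0)$, $z^2=0$, the matrices are computed
in \cite[\S3.1]{BSZ3}. One has $\det A=1-v$. Entries $\xi^p_{jq}$ with
different $(j,q)$ are independent, and $(\xi^1_{jq},\xi^2_{jq})$ has
covariance
\begin{equation}\label{PQ}
\begin{pmatrix}P_q&Q_q\\Q_q&P_q\end{pmatrix},\qquad
(P_1,Q_1)=(P,Q),\quad (P_q,Q_q)=(1,\sqrt v)\ \text{ for }q\ge2 .
\end{equation}

\section{Supersymmetric approach to pair correlations}

We prove Theorem \ref{pairthm}. In \cite{BSZ3} the fermions are indexed
by the rows of $\xi^p$. We index them by the columns, so that the
independence of the rows turns $G$ into a $k$-th power. This parallels
the use of wedge products of independent zero currents in \cite{SZ}.

Let $\theta_q,\bar\theta_q,\phi_q,\bar\phi_q$ ($1\le q\le m$) be
anticommuting variables. Let $\Tr$ be the linear functional that equals
$1$ on each monomial
$\prod_{q\in I}\theta_q\bar\theta_q\prod_{q\in J}\phi_q\bar\phi_q$ and
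vanishes on monomials not of this form. Put
$$
X_j=\sum_{q,q'}\xi^1_{jq}\bar\xi^1_{jq'}\theta_q\bar\theta_{q'},\qquad
Y_j=\sum_{q,q'}\xi^2_{jq}\bar\xi^2_{jq'}\phi_q\bar\phi_{q'}.
$$
For $|I|=k$, the coefficient of $\prod_{q\in I}\theta_q\bar\theta_q$ in
$X_1\cdots X_k$ is $|\det\xi^1_I|^2$, where $\xi^1_I$ consists of the
columns in $I$. By the Cauchy--Binet formula and independence,
$$
G=\E\,\Tr\prod_{j=1}^kX_jY_j=\Tr\,(\E X_1Y_1)^k .
$$
The Wick formula and (\ref{PQ}) give
$\E X_1Y_1=\omega_1\omega_2+\tau_1\tau_2$, with the even elements
$$
\omega_1=\sum P_q\theta_q\bar\theta_q,\quad
\omega_2=\sum P_q\phi_q\bar\phi_q,\quad
\tau_1=\sum Q_q\theta_q\bar\phi_q,\quad
\tau_2=\sum Q_q\bar\theta_q\phi_q .
$$
A term of $(\omega_1\omega_2)^{k-t}(\tau_1\tau_2)^t$ contributes to
$\Tr$ only if $\tau_1^t$ and $\tau_2^t$ use the same set $T$ of
indices, and the $\omega$'s avoid $T$. Since
$\theta_q\bar\phi_q\bar\theta_q\phi_q=\theta_q\bar\theta_q\phi_q\bar\phi_q$,
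we get
$$
G=\sum_{t=0}^k\binom kt\,t!^2(k-t)!^2\sum_{|T|=t}\
\prod_{q\in T}Q_q^2\,
\Bigg(\sum_{\substack{|I|=k-t\\ I\cap T=\emptyset}}\
\prod_{q\in I}P_q\Bigg)^2 .
$$
Separating the sets $T$ with $1\notin T$ from those with $1\in T$, we
find that the sum over $T$ is
$$
\binom{m-t}{k-t}^2\left[\binom{m-1}t
\Big(\frac{m-k+(k-t)P}{m-t}\Big)^2v^t
+\binom{m-1}{t-1}Q^2v^{t-1}\right],
$$
the first term being absent for $t=m$. We substitute into (\ref{KR})
and use
$$
\binom{m-t}{k-t}=\frac{\binom mk\binom kt}{\binom mt},\quad
\binom{m-1}t=\frac{m-t}m\binom mt,\quad
\binom{m-1}{t-1}=\frac tm\binom mt .
$$
This gives the stated formula. \qed

\section{The $n$-point correlations}

We prove Theorem \ref{npoint}. By Cauchy--Binet,
$$
G=\sum_{I_1,\dots,I_n}\E|U_1\cdots U_n|^2,\qquad
U_p=\det\xi^p_{I_p},\quad |I_p|=k .
$$
Write the $j$-th rows of the $\xi^p$ as linear functions of a standard
Gaussian vector $x_j$. Then each $U_p$ is a multilinear form in the
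independent vectors $x_1,\dots,x_k$. We claim that
\begin{equation}\label{product}
\prod_p\E|U_p|^2\le\E|U_1\cdots U_n|^2\le(n!)^k\prod_p\E|U_p|^2 .
\end{equation}
The first inequality follows from Bombieri's inequality \cite{BBEM},
which says that $\E|UV|^2\ge\E|U|^2\,\E|V|^2$ for homogeneous
holomorphic polynomials $U,V$ in standard complex Gaussians. For the
second, let $\mathbf U$ be the tensor product of the coefficient
tensors of the $U_p$, so that $|\mathbf U|^2=\prod\E|U_p|^2$. The Wick
formula gives
$\E|U_1\cdots U_n|^2=\sum_\pi\langle\pi\mathbf U,\mathbf U\rangle$,
where $\pi$ runs over the $(n!)^k$ ways of permuting, for each $j$, the
$n$ slots belonging to $x_j$. Each term has modulus at most
$|\mathbf U|^2$, which proves (\ref{product}).

Since $\sum_{|I|=k}\E|\det\xi^p_I|^2=k!\,e_k(\La_p)$, summing
(\ref{product}) gives (\ref{twosided}). Note that this argument did not
use the particular form of $A$ and $\La$.

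Now let $\sigma(l)$ be the least total degree of $l$ distinct
monomials. We expand $\Gamma_{p,I}$, $|I|=k$, by Cauchy--Binet in the
monomial basis of $\fcal$. The minor belonging to a set $S$ of $n+k$
monomials is homogeneous in $z$ of degree $\sum_{\al\in S}|\al|-k$.
Suppose that for every $e\ge0$ the $n+k$ functionals have rank
$\min(N_e,n+k)$ on the polynomials of degree at most $e$. Choosing
monomials greedily by degree then gives a nonzero minor of the least
possible degree, so
$$
\Gamma_{p,I}(\ep z)\asymp\ep^{2(\sigma(n+k)-k)}.
$$

The rank condition holds for generic $z$. It is trivial for $e=0$. For
$e\ge1$, the $k+1$ functionals at $z^p$ are independent, and each
further generic point raises the rank by one until it reaches $N_e$.
Only finitely many $e$ need be considered. In the same way,
$\det A(\ep z)\asymp\ep^{2\sigma(n)}$ for generic $z$. By
(\ref{twosided}) and (\ref{gram}),
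$\wt K^\infty_{nkm}(\ep z)\asymp\ep^{2\ga}$ with
$$
\ga=n\big(\sigma(n+k)-\sigma(n)-k\big)-k\sigma(n).
$$
If $N_{d-1}\le n<N_d$, then $n+k\le N_{d+1}$, and hence
$$
\sigma(n)=\sum_{e<d}(n-N_e)=nd-\binom{m+d}{m+1},\qquad
\sigma(n+k)-\sigma(n)=kd+(n+k-N_d)_+ .
$$
This yields (\ref{gamma}). Finally, the entries of $A(\ep z)$ and
$\La(\ep z)$ are meromorphic functions of $\ep^2$, and so the same is
true of (\ref{KR}). Thus the estimate $\asymp\ep^{2\ga}$ implies the
stated expansion. \qed

\section{The point case}

We now take $k=m$ and prove Theorem \ref{main}. Constants may depend on
$m$, $n$ and on auxiliary parameters, but never on $r\in(0,1)$.

\subsection{Reduction to polynomials}

Fix $D\ge mn$. Let $\pcal_D$ be the space of polynomials of degree at
most $D$, with the monomials as an orthonormal basis. In place of
(\ref{fock}) we consider
\begin{equation}\label{poly}
f_j(z)=\sum_{|\al|\le D}a_{j\al}z^\al,\qquad 1\le j\le m .
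\end{equation}
Almost surely, this system has exactly $D^m$ zeros in $\C^m$, all
simple, and none at infinity. Let $p_n(r)$ be the probability that at
least $n$ of them lie in $B_r$, and put
$I_n(r)=\int_{B_r^n}\wt K^\infty_{nmm}\,dz$. The following comparison
uses the interpolation idea of \cite{GS}.

\begin{lem}\label{compare}
$I_n(r)\asymp p_n(r)$.
\end{lem}

\begin{proof}
Let $z^1,\dots,z^n\in B_1$ be distinct and fix $p$. Put
$W_q(x)=(x-z^p_q)\prod_{i=1}^n(x-z^i_q)$. Let $H_q$ be Hermite
interpolation at the roots of $W_q$, acting in the $q$-th variable:
$$
H_qh(x)=\frac1{2\pi i}\int_{|\zeta|=2}
\frac{W_q(\zeta)-W_q(x)}{\zeta-x}\,\frac{h(\zeta)}{W_q(\zeta)}\,d\zeta .
$$
Since $|W_q|\ge1$ on the contour, $H=H_1\cdots H_m$ maps $\fcal$ to
$\pcal_D$ with norm bounded independently of the points. Moreover,
$h-Hh$ lies in the ideal generated by the $W_q(z_q)$, so it vanishes at
each $z^i$ and to second order at $z^p$.

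Thus every linear combination $\mu$ of the evaluations at the $z^i$ and
the first derivatives at $z^p$ satisfies $\mu=\mu\circ H$. Its norms on
$\fcal$ and on $\pcal_D$ are therefore uniformly comparable. So the
determinants $\det A$ and $\Gamma_{p,I}$ of the two ensembles are
uniformly comparable. Formulas (\ref{twosided}), (\ref{factorial}) and
(\ref{gram}) hold for both ensembles, so the $n$-th factorial moments
of the numbers of zeros in $B_r$ are comparable. For (\ref{poly}), this
moment lies between $p_n(r)$ and $D^{mn}p_n(r)$.
\end{proof}

The event defining $p_n(r)$ is invariant under scaling of the
coefficient vector $a$. So $p_n(r)$ is the normalized volume of its
intersection with $\{|a|\le1\}$, and these sets form a bounded
semialgebraic family. By Comte, Lion and Rolin \cite{CLR}, the volume
in such a family is a polynomial in finitely many globally subanalytic
functions of $r$ and their logarithms. Since $p_n(r)>0$, Puiseux
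expansion gives
\begin{equation}\label{defc}
I_n(r)\asymp p_n(r)\asymp r^{2c_{nm}}|\log r|^{\nu_{nm}}\qquad(r\to0),
\end{equation}
with $c_{nm}$ rational and $\nu_{nm}$ a nonnegative integer. We take
this as the definition of the exponents.

To prove the upper bound in (\ref{bounds}), let
$d=\lceil n^{1/m}\rceil$ and $h=(z_1^d,\dots,z_m^d)$, and fix a small
$\eta>0$. Suppose that $|a_{j\al}|\le\eta r^{d-|\al|}$ for $|\al|<d$,
that the coefficients of degree $d$ are within $\eta$ of those of $h$,
and that the remaining coefficients have modulus at most $1$. For small
$r$, we have on $\partial B_r$
$$
|f-h|\le C(\eta+r)r^d<|h| .
$$
By Rouch\'e's theorem, $f$ has $d^m\ge n$ zeros in $B_r$. Since
$\sum_{|\al|<d}(d-|\al|)=\binom{m+d}{m+1}$, the probability of our
assumptions is comparable to $r^{2m\binom{m+d}{m+1}}$, as required.

\subsection{Negative moments of resultants}

Assign rational weights to the variables of a polynomial $F$, and let
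$\ini F$ be the sum of its terms of lowest weight. Passing to initial
forms is a standard way to bound integrability exponents
\cite{DK,dFEM}. We need a version that is uniform in the coefficients.

\begin{lem}\label{initial}
If $F\ne0$ is a homogeneous polynomial in independent standard complex
Gaussians, and $\la>0$, then $\E|F|^{-2\la}\le\E|\ini F|^{-2\la}$.
\end{lem}

\begin{proof}
We may assume that the weights $w_i$ are integers. Let $w_0$ be the
weight of $\ini F$, and put
$F_\tau(a)=\tau^{-w_0}F(\tau^{w_1}a_1,\tau^{w_2}a_2,\dots)$. This is a
polynomial in $(\tau,a)$, with $F_1=F$ and $F_0=\ini F$. The function
$\psi=2\la\log|F_\tau(a)|+|a|^2$ is plurisubharmonic in $(\tau,a)$ and
invariant under $a\mapsto e^{i\theta}a$. Under these two hypotheses,
Berndtsson's theorem \cite[Theorem 1.2]{Be} states that
$u(\tau)=-\log\int e^{-\psi}\,da$ is subharmonic or identically
$-\infty$. Rotating the coordinates $a_i$ shows that $u$ depends only
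on $|\tau|$. Hence $u(0)\le u(1)$.
\end{proof}

Let $\Res(f_0,\dots,f_m)$ be the classical resultant of the
homogenizations of $m+1$ polynomials. Suppose that all have degree $D$,
with coefficients $a_{j\al}$. For a set $\sigma$ of $m+1$ exponents,
put $[\sigma]=\det(a_{j\al})_{0\le j\le m,\,\al\in\sigma}$. Let
$\Delta$ be the standard simplex. We use the following case of a
theorem of Kapranov, Sturmfels and Zelevinsky \cite{KSZ},
\cite[Chapter 8, Theorem 3.3]{GKZ}. If the lower convex hull of the
graph of a function $w$ on $D\Delta\cap\Z^m$ induces a triangulation of
$D\Delta$ into unimodular simplices $\sigma$, and $a_{j\al}$ is given
the weight $w(\al)$, then
\begin{equation}\label{KSZ}
\ini\Res=\pm\prod_\sigma[\sigma].
\end{equation}

Resultants are linked to clusters by the next lemma. The principle that
many approximate common zeros force a small resultant is familiar in
transcendence theory; see, for example, \cite{Ro}.

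\begin{lem}\label{markov}
Let $g_1,\dots,g_Y$ be polynomials of a fixed degree $e$, whose
coefficients are linear forms, depending on $r$, in a standard Gaussian
vector $b$ independent of $a$. Suppose that for $|b|\le1$ the $g_y$
have uniformly bounded coefficients and satisfy $|g_y|\le Cr^s$ on
$B_r$. Put $F_r=\prod_y\Res(g_y,f_1,\dots,f_m)$, with $f$ as in
(\ref{poly}). If $\la>0$ and $\E|F_r|^{-2\la}\le Cr^{-2\la s_0}$, then
$$
c_{nm}\ge\la\,(Yns-s_0).
$$
\end{lem}

\begin{proof}
Let $|a|\le1$, and let $\zeta_1,\dots,\zeta_{D^m}\in\C^{m+1}$ be unit
vectors representing the zeros of $f$. By the Poisson product formula,
$\Res(g,f)=\rho\prod_ig(\zeta_i)$ for all forms $g$ of degree $e$,
where $\rho$ does not depend on $g$. A union bound on the sphere gives
a unit linear form $\ell$ with $|\ell(\zeta_i)|\ge c$ for all $i$,
where $c>0$ depends only on $D$ and $m$. Taking $g=\ell^e$ shows that
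$|\rho|\le C$.

Hence $|F_r|\le Cr^{Yns}$ whenever $|a|\le1$, $|b|\le1$ and $f$ has at
least $n$ zeros in $B_r$. The last condition depends only on $a/|a|$,
so the three conditions are independent. By Markov's inequality,
$$
p_n(r)\le C\,\Prob\big(|F_r|\le Cr^{Yns}\big)\le Cr^{2\la(Yns-s_0)}.
\qedhere
$$
\end{proof}

\subsection{The lower bound}

Put $y_0=0$ and $y_i=\al_1+\dots+\al_i$. The hyperplanes
$y_j-y_i\in\Z$ ($0\le i<j\le m$) cut $\mathbb R^m$ into the unimodular
simplices of the Freudenthal triangulation. These simplices fall into
$m!$ classes under translation by $\Z^m$. For each integer $l\ge0$, the
set $l\Delta=\{0\le y_1\le\dots\le y_m\le l\}$ contains exactly $l^m$
of them, and is their union if $l\ge1$. The triangulation is induced by
$w(\al)=\sum_{i<j}(y_j-y_i)^2$, so (\ref{KSZ}) applies to it.

We degenerate a second time, giving $a_{j\al}$ the weight
$\langle\chi_j,\al\rangle$ for generic integer vectors
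$\chi_0,\dots,\chi_m$. Then
$$
\ini[\sigma]=\pm\prod_{j=0}^ma_{j,\pi_\sigma(j)},
$$
where $\pi_\sigma$ is the unique bijection from $\{0,\dots,m\}$ to the
vertices of $\sigma$ that minimizes
$\sum_j\langle\chi_j,\pi_\sigma(j)\rangle$. After subtracting a large
multiple of $(1,\dots,1)$ from $\chi_0$, we may assume that
$\pi_\sigma(0)$ has the largest degree among the vertices of $\sigma$.

Translating $\sigma$ changes the weights of all bijections by the same
amount, so $\pi_{\sigma+\be}(j)=\pi_\sigma(j)+\be$. For given $j$ and
$\al$, each translation class therefore contains only one $\sigma$ with
$\pi_\sigma(j)=\al$. We conclude that {\it every variable occurs with
exponent at most $m!$ in the monomial}
\begin{equation}\label{monomial}
\prod_{\sigma\subset D\Delta}\ \prod_{j=0}^ma_{j,\pi_\sigma(j)} .
\end{equation}

Now let $d=\lceil n^{1/m}\rceil$, and put
$$
g(z)=\sum_{|\be|\le D}r^{(d-|\be|)_+}b_\be z^\be,\qquad
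F_r=\Res(g,f_1,\dots,f_m).
$$
If $|b|\le1$, then $|g|\le Cr^d$ on $B_r$. The polynomial $F_r$ is
homogeneous in $(a,b)$. The two degenerations take it to $\pm r^{s_0}$
times the monomial (\ref{monomial}), with $b_\be$ in place of
$a_{0\be}$, where
$$
s_0=\sum_\sigma\big(d-|\pi_\sigma(0)|\big)_+
=\sum_{i=0}^{d-1}\#\{\sigma\subset i\Delta\}=\sum_{i=0}^{d-1}i^m .
$$
A standard complex Gaussian $x$ has $\E|x|^{-2t}<\infty$ for $t<1$. So
two applications of Lemma \ref{initial} give
$\E|F_r|^{-2\la}\le Cr^{-2\la s_0}$ for every $\la<1/m!$. By Lemma
\ref{markov},
$$
c_{nm}\ge\frac{nd-s_0}{m!}=\frac1{m!}\sum_{i\ge0}(n-i^m)_+\,,
$$
which completes the proof of (\ref{bounds}). The last sum is at least
$\int_0^\infty(n-x^m)_+\,dx=\frac m{m+1}n^{1+1/m}$, while the upper
bound in (\ref{bounds}) is at most
$\frac m{(m+1)!}(n^{1/m}+m+1)^{m+1}$. This proves (\ref{asymp}).

We can now return to the ensemble (\ref{fock}) and finish the proof of
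(\ref{law}). By (\ref{factorial}),
$\Prob(\ncal(r)\ge n)\le CI_n(r)$. For the converse, use (\ref{asymp})
to choose $n'>n$ with $c_{n'm}>c_{nm}$. Splitting the expectation in
(\ref{factorial}) according to whether $\ncal(r)<n'$ or
$\ncal(r)\ge n'$, we get
$$
I_n(r)\le C\,\Prob\big(\ncal(r)\ge n\big)+CI_{n'}(r).
$$
By (\ref{defc}), $I_{n'}(r)=o(I_n(r))$, and (\ref{law}) follows.

\subsection{The exact exponent in dimension two}

Let $m=2$ and $n=d^2$. The preceding argument loses a lower order term,
because the variables near the boundary of the quadrant occur in
(\ref{monomial}) with exponents less than $m!$. We recover the loss by
replacing $g$ with a carefully distributed family of lines.

\medskip\noindent{\it Step 1: The lines and the weights.}
Put $T_0=0$, $T_l=\frac{2l(l+1)}{2l-1}$ for $l\ge1$, and
$t_l=T_{l+1}-T_l$. Then $t_0=4$, and for $l\ge1$,
\begin{equation}\label{T}
t_l=1-\frac3{4l^2-1}\in[0,1),\qquad
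T_l=\Big(2-\frac{t_l}2\Big)+l\,(2-t_l).
\end{equation}
Choose an integer $M\ge D^2$ such that $Mt_l/2\in\Z$ for all $l\le D$.
For $y=1,\dots,MT_d$, let
$$
g_y(z)=b_{y2}z_2-b_{y1}z_1-r\,b_{y0}.
$$
We say that $y$ has {\it level\/} $i$ if $MT_i<y\le MT_{i+1}$.

For $1\le l\le D$, divide the positive integers into consecutive blocks
$J_{l,l},J_{l,l-1},\dots,J_{l,0}$, in this order. The first block has
$M(2-t_l/2)$ elements, the last is infinite, and the others have
$M(2-t_l)$ elements each. By (\ref{T}), $J_{l,0}$ contains exactly
$M(2-t_l)$ of the integers $y\le MT_l$, and it contains all $y>MT_l$.
Let $J_{0,0}$ consist of all positive integers. Define $q_l(h)$ for
$0\le h\le l$ by
$$
q_l(0)=0,\qquad q_l(h-1)-q_l(h)=\max J_{l,h}+\tfrac12 .
$$
Then $q_l$ is strictly convex, and for $y\in J_{l,h}$ the function
$h'\mapsto q_l(h')+h'y$ has its unique minimum at $h'=h$.

Let $L$ be a large integer. We give $a_{j\al}$ the weight
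$L|\al|^2+q_{|\al|}(\al_2)$. If $y$ has level $i$, we give
$b_{y0},b_{y1},b_{y2}$ the weights $-2Li$, $y$, $0$ respectively.

\medskip\noindent{\it Step 2: The initial form.}
Fix $y$ of level $i$, and put $u_0=rb_{y0}/b_{y2}$ and
$u_1=b_{y1}/b_{y2}$. Then $\Res(g_y,f_1,f_2)$ is $\pm b_{y2}^{D^2}$
times the resultant of the two polynomials $f_j(x,u_0+u_1x)$. The
coefficient of $x^l$ in the $j$-th polynomial is
$$
\sum_{\al_1\le l\le|\al|}\binom{\al_2}{l-\al_1}\,
a_{j\al}\,u_1^{\,l-\al_1}u_0^{\,|\al|-l}.
$$
For $L$ large, a term of lowest weight must have $|\al|=\max(l,i)$.
Since $y\in J_{i,0}$, the term of lowest weight is unique, and it is
$$
\begin{cases}
a_{j\al}\,u_0^{\,i-l},\quad\al=(l,i-l),&\text{if }l\le i,\\
a_{j\al}\,u_1^{\,h},\quad\al=(l-h,h)\text{ with }y\in J_{l,h},
&\text{if }l\ge i.
\end{cases}
$$
Denote this exponent $\al$ by $\al^y(l)$. The weight of the term is
$2Lil-Li^2+q_i(i-l)$ for $l\le i$, and it is $Ll^2+O(1)$ for $l\ge i$,
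where $O(1)$ is independent of $L$. This sequence is strictly convex in
$l$ when $L$ is large. So the one-variable case of (\ref{KSZ}) gives
$$
\ini\Res(g_y,f_1,f_2)=\pm\,r^{i^2}\,\mu_y(b)
\prod_{l=0}^{D-1}[\al^y(l),\al^y(l+1)].
$$
Here $[\al,\al']=a_{1\al}a_{2\al'}-a_{1\al'}a_{2\al}$, and $\mu_y$ is a
monomial of degree $D^2$ in $b_{y0},b_{y1},b_{y2}$. The power of $r$ is
that of $u_0$, namely $\sum_{l<i}(2i-2l-1)=i^2$.

\medskip\noindent{\it Step 3: Integrability.}
Form the multigraph on the exponents $\al$ with one edge for each of
these brackets, as $y$ and $l$ vary. A line $y$ of level $i$
contributes a path. It runs through the exponents of degree $i$ from
$(0,i)$ to $(i,0)$, and then visits one exponent of each higher degree.
Order the vertices by decreasing $|\al|$, and for equal $|\al|$ by
increasing $\al_2$. We claim that each vertex meets at most $4M$ edges,
of which at most $2M$ lead to later vertices.

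The origin comes last and meets $Mt_0=4M$ edges. Let $\al=(l-h,h)$ with
$l\ge1$. Each line of level less than $l$ with $y\in J_{l,h}$
contributes at most two edges at $\al$, exactly one of which leads to a
later vertex. The only other contributions come from the lines of level
$l$, of which there are at most $Mt_l$.
\begin{itemize}
\item If $h<l$, there are at most $M(2-t_l)$ lines of the first kind.
Each line of level $l$ contributes two edges, one of them to a later
vertex. The totals are at most $4M$ and $2M$.
\item If $h=l$, there are at most $M(2-t_l/2)$ lines of the first kind.
Each line of level $l$ contributes one edge, to an earlier vertex. The
totals are again at most $4M$ and $2M$.
\end{itemize}
This proves the claim.

Let $\la<1/(2M)$. We integrate
$\prod_{\text{edges}}|[\al,\al']|^{-2\la}$ over the Gaussian vectors
$a_\al=(a_{1\al},a_{2\al})\in\C^2$ in the chosen order. For fixed
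nonzero $a_{\al^1},\dots,a_{\al^{p'}}$, we have
$$
\E_{a_\al}\Big(|a_\al|^{-2\la p}
\prod_{s=1}^{p'}|[\al,\al^s]|^{-2\la}\Big)
\le C\prod_{s=1}^{p'}|a_{\al^s}|^{-2\la},
$$
provided that $\la(p+p')<2$ and $\la p'<1$. Indeed, in polar
coordinates the first condition makes the radial integral converge, and
the second allows H\"older's inequality on the sphere. By induction,
the factors involving $a_\al$ when we reach $\al$ have exactly this
form, with $p$ and $p'$ the numbers of edges to earlier and to later
vertices. By the claim, both conditions hold at every stage, so the
whole integral is finite. Also $\E|\mu_y|^{-2\la}<\infty$, since
$\la D^2<1$.

\medskip\noindent{\it Step 4: Conclusion.}
Put $F_r=\prod_y\Res(g_y,f_1,f_2)$, which is homogeneous in $(a,b)$.
Steps 2 and 3 and Lemma \ref{initial} give
$\E|F_r|^{-2\la}\le Cr^{-2\la s_0}$, with $s_0=M\sum_{i<d}t_i\,i^2$. We
apply Lemma \ref{markov} with $s=1$ and $Y=M\sum_{i<d}t_i$, and let
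$\la\to1/(2M)$. Summing by parts, we obtain
$$
c_{n2}\ge\frac12\sum_{i=0}^{d-1}t_i(d^2-i^2)
=\frac12\sum_{l=1}^d(2l-1)T_l
=\sum_{l=1}^dl(l+1)=\frac{d(d+1)(d+2)}3 .
$$
This equals the upper bound in (\ref{bounds}), and the proof of Theorem
\ref{main} is complete. \qed

\end{document}
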